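# Stability and analytic AC conductivity of the holographic effective theory with gauge-axion coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the holographic superconductor with the gauge-axion term $J\,{\rm Tr}[XF^2]$, where $J=\alpha_1+\alpha_2\chi^2/2$. For $\alpha_1\ge0$ we obtain a necessary and sufficient condition for linear stability of the normal state, at any charge density and all wave numbers. It reduces the accepted range $0\le\alpha_1\le2/3$ to $0\le\alpha_1\le1/3$ and restores a sharp bound on the direct current (DC) conductivity, $\sigma_{DC}\ge1/2$. At low temperature and frequency we derive the alternating current (AC) conductivity in closed form, with a controlled error. This gives the exact coupling at which the zero-frequency peak turns into a dip, and shows that the dip does not require strong momentum dissipation. In the superconducting phase we prove that the superfluid stiffness strictly decreases with both $\alpha_1$ and $\alpha_2$.

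## I. Introduction

Metals and superconductors without quasiparticles are hard to describe by perturbative methods. Holography [1] maps some strongly coupled systems to classical gravity, and it provides a simple model of superconductivity [2]. A finite normal-state conductivity also requires momentum dissipation, which can be introduced by two axions linear in the spatial coordinates [3]. The AC conductivity [4,5] and the superconducting phase [6] of this model are well studied. Its DC conductivity obeys $\sigma_{DC}\ge1$ [7].

Direct couplings between the axions and the gauge field violate this bound [8,9]. For the coupling $\alpha_1{\rm Tr}[XF^2]$, Goutéraux, Kiritsis and Li [8] proposed the range $0\le\alpha_1\le2/3$, at whose upper end $\sigma_{DC}$ can be arbitrarily small. They used positivity of $\sigma_{DC}$ and stability at zero density and zero wave number, and left stability at finite density open. Ref. [10] added further checks and concluded that the charge diffusion bound [11] can also be lowered to zero. Later work has used the same range [12,13].

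Liu, Wang, Wu and Zhang [13] added a charged scalar and computed the AC conductivity numerically. In the normal state they found a peak at intermediate frequency, whose origin they left open, and a dip that they attributed to the coupling together with strong dissipation. In the superconducting state they found that $\alpha_1$ deepens the gap, which they read as easier formation of the superfluid. Similar numerical features occur for related couplings [14,15]. Analytic low-frequency results are available without the coupling [5,16].

In this paper we treat the model of Ref. [13] analytically and with full backreaction. Below, $\alpha$ is the strength of momentum dissipation, $\mu$ the chemical potential and $s$ the entropy density.

- The normal state is linearly stable if and only if $s\ge2\pi\alpha_1\alpha^2$. Every stable normal state has $\sigma_{DC}\ge1/2$.
- At low temperature and frequency the AC conductivity is given by Eq. (32), for any $\alpha/\mu$ and to all orders in $\alpha_1$. Above the coupling (33) it has a dip, and its maximum lies at nonzero frequency.
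- The couplings $\alpha_1$ and $\alpha_2$ always remove spectral weight from the superfluid, Eq. (35).

The paper is organized as follows. In Sec. II we reduce the transverse perturbations. Sec. III treats the normal phase and Sec. IV the superconducting phase. We conclude in Sec. V.

## II. Holographic framework

### A. Action and background

In unitary gauge the action of Ref. [13] is

$$
S=\int d^4x\sqrt{-g}\Big[R+6-\frac Z4F^2-\frac12(\partial\chi)^2+\chi^2-\frac{q^2\chi^2}{2}A^2-\frac12(\partial X^I)^2+\frac J8\Theta^I_\mu\Theta^{I\mu}\Big].\tag{1}
$$

Here $I=x,y$ is summed, $Z=1+O(\chi^2)$ is positive, and $\Theta^I_\nu=\partial^\mu X^IF_{\mu\nu}$. The last term equals $-\frac J4{\rm Tr}[XF^2]$.

We take backgrounds with temperature $T>0$ of the form

$$
ds^2=D(-dt^2+dz^2)+C(dx^2+dy^2),\qquad A=A_t\,dt,\qquad X^I=\alpha x^I,\tag{2}
$$

with $\alpha>0$. The boundary is at $z=0$, the horizon is at $z=\infty$, and a prime denotes $\partial_z$. Near the boundary $C,D=z^{-2}[1+O(z^2)]$ and $\chi=O(z^2)$. Since $\Theta^I$ vanishes on (2), the background does not depend on $J$. We define

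$$
Q=-\frac{CA_t'}{D},\qquad \rho=ZQ,\qquad j=\frac{J\alpha^2}{4C},\qquad Y=Z-j,\qquad N=\alpha^2C+jQ^2 .\tag{3}
$$

Throughout we assume the no-ghost conditions $Y>0$ and $N>0$, horizon included. A subscript $h$ denotes a horizon value.

### B. Transverse perturbations

By isotropy we may take the wave vector along $y$. The perturbations odd under $x\to-x$ then decouple. We introduce them by

$$
dx\to e=dx+h\ \ \text{in the metric},\qquad A=A_tdt+a\,e,\qquad X^x=\alpha(x+\xi),
$$

where $a$, $\xi$ and the one-form $h$ live on the $(t,z,y)$ space. The gauge invariants are $a$ and $w=h-d\xi$, and we write $G=dw$.

The Kaluza–Klein formula gives $R=\bar R-\frac C4G_{ab}G^{ab}$, where a bar marks the background. Also $dX^x=\alpha(e-w)$ and $F=\bar F+aG+da\wedge e$. To first order,

$$
\Theta^x=-\frac\alpha C\big[(\dot a-Qw_z)dt+(a'-Qw_t)dz+\partial_ya\,dy\big],\qquad \Theta^y=\frac\alpha C\,\partial_ya\,dx .
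$$

With $\sqrt{-g}=DC$, the quadratic Lagrangian density is

$$
\begin{aligned}
2L={}&\frac{C^2}{D}G_{tz}^2+2\rho aG_{tz}+C(G_{ty}^2-G_{zy}^2)+\alpha^2C(w_t^2-w_z^2)-\alpha^2Dw_y^2+Z(\dot a^2-a'^2)\\
&+j\big[(a'-Qw_t)^2-(\dot a-Qw_z)^2\big]-\frac DC(Z-2j)(\partial_ya)^2-Dq^2\chi^2a^2 .
\end{aligned}\tag{4}
$$

For $\chi=0$ and $\partial_y=0$, the equation for $a$ reproduces Eq. (3.10) of Ref. [8]. Both axions contribute to the term $(\partial_ya)^2$, so its coefficient is $Z-2j$ rather than $Z-j$.

We now pass to the Hamiltonian, as Moncrief did for charged black holes [17]. The momenta of $a$, $w_z$ and $w_y$ are

$$
p=Y\dot a+jQw_z,\qquad \Phi=\frac{C^2}{D}G_{tz}+\rho a,\qquad \Pi=CG_{ty},
$$

and the equation for $w_t$ gives

$$
w_t=-\frac{\Phi'+\partial_y\Pi-jQa'}{N}.\tag{5}
$$

After eliminating $w_t$, the conserved energy is $\mathcal E=\mathcal T+\mathcal V$, with

$$
2\mathcal T=\int dz\,dy\Big[\frac{(p-jQw_z)^2}{Y}+Nw_z^2+\alpha^2Dw_y^2+CG_{zy}^2\Big],\tag{6}
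$$

$$
\begin{aligned}
2\mathcal V=\int dz\,dy\Big[&Ya'^2+\frac{(\Phi'+\partial_y\Pi-jQa')^2}{N}+\frac{D}{C^2}(\Phi-\rho a)^2+\frac{\Pi^2}{C}\\
&+Dq^2\chi^2a^2+\frac DC(Z-2j)(\partial_ya)^2\Big].
\end{aligned}\tag{7}
$$

We call a background stable if the conserved energy of its perturbations is non-negative. If $Z\ge2j$ everywhere, $\mathcal E$ is a sum of squares and this sector is stable.

Suppose instead that $Z<2j$ on some interval. The standard energy-principle argument [18] then gives exponential growth. Regard $\Psi=(a,\Phi,\Pi)$ as coordinates with momenta $\mathbf p=(p,-w_z,-w_y)$. Write $2\mathcal T=\langle\mathbf p,\hat{\mathcal T}\mathbf p\rangle$ and define

$$
\mathcal N=\langle\Psi,\hat{\mathcal T}^{-1}\Psi\rangle=\sup_{\mathbf p}\big[2\langle\mathbf p,\Psi\rangle-2\mathcal T\big].
$$

Take initial data $a=a_0(z)\cos ky$ supported in the interval, with $\Phi=\Pi=\mathbf p=0$. Then $\mathcal E=c_1-c_2k^2$ with $c_2>0$. Dropping the last two terms of (6) gives $\mathcal N(0)\le\int(Y+j^2Q^2/N)a^2$, which does not grow with $k$.

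Hamilton's equations give $\ddot{\mathcal N}=8\mathcal T-4\mathcal E$, and the Cauchy–Schwarz inequality gives $\dot{\mathcal N}^2\le8\mathcal N\mathcal T$. Hence $\partial_t^2\ln\mathcal N\ge-4\mathcal E/\mathcal N$. For $\mathcal E<0$ and $\dot{\mathcal N}(0)=0$ this integrates to

$$
\mathcal N(t)\ge\mathcal N(0)\cosh^2\gamma t,\qquad \gamma^2=-2\mathcal E/\mathcal N(0).
$$

The growth rate increases at least linearly at large $k$. Therefore, in either phase,

$$
\text{the transverse sector is stable}\iff Z\ge 2j\ \text{ for all } z .\tag{8}
$$

### C. Response at zero wave number

At $k=0$ the pair $(\Pi,w_y)$ decouples. For $\Psi=(a,\Phi)\propto e^{-i\omega t}$, Eqs. (6) and (7) give

$$
-(K\Psi')'+U\Psi=\omega^2K\Psi,\tag{9}
$$

where the symmetric matrices $K$ and $U$ are defined by

$$
\Psi^TK\Psi=Ya^2+\frac{(\Phi-jQa)^2}{N},\qquad \Psi^TU\Psi=\frac D{C^2}(\Phi-\rho a)^2+Dq^2\chi^2a^2 .\tag{10}
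$$

We impose $\Psi\simeq\Psi_he^{i\omega z}$ at the horizon and $w_t(0)=0$, so that only the gauge field is sourced. The conductivity is $\sigma=a'(0)/[i\omega a(0)]$.

To find its analytic properties, set $\phi=\mathsf L\Psi=\big(\sqrt Ya,\,(\Phi-jQa)/\sqrt N\big)$ and $\Gamma=\mathsf L'\mathsf L^{-1}$. Then

$$
-\phi''+(\Gamma-\Gamma^T)\phi'+\big(\Gamma'+\Gamma^T\Gamma+\mathsf L^{-T}U\mathsf L^{-1}\big)\phi=\omega^2\phi .
$$

Near the boundary $\Gamma_{11}=O(z)$, $\Gamma_{12}=0$, $\Gamma_{21}=O(z^2)$ and $\Gamma_{22}=1/z+O(z)$, so the singular terms cancel. The condition $w_t(0)=0$ becomes $\phi_2(0)=0$, which means that $\Phi$ is bounded.

A rotation of the form $1+O(z^3)$ removes the first derivative. What remains is a matrix Schrödinger equation whose potential is smooth and decays as $e^{-4\pi Tz}$. Its ingoing (Jost) solutions are analytic for ${\rm Im}\,\omega>-2\pi T$. At large $|\omega|$ in the closed upper half-plane they obey $\phi'(0)=[i\omega+O(1/\omega)]\phi(0)$, so $\sigma=1+O(\omega^{-2})$ there.

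A pole of $\omega\sigma$ requires a nonzero ingoing solution with $\phi(0)=0$. For ${\rm Im}\,\omega>0$ this contradicts $\mathcal V\ge0$. For real $\omega\ne0$ it contradicts conservation of the flux ${\rm Im}(\Psi^\dagger K\Psi')$. For $\omega=0$ it implies $\mathcal V=0$ and hence $\Psi=0$. Thus $\omega\sigma$ is analytic in the closed upper half-plane.

Let $\Psi^{(0)}$ be the regular static solution with $a(0)=1$. Integrating (9) by parts and using the flux, we obtain

$$
\sigma=\frac{in_s}{\omega}+\sigma_n+O(\omega),\qquad \sigma_n=\Psi_h^{(0)T}K_h\Psi^{(0)}_h,\tag{11}
$$

$$
n_s=-a^{(0)\prime}(0)=\min_{a(0)=1}\int_0^\infty\big(\Psi'^TK\Psi'+\Psi^TU\Psi\big)dz .\tag{12}
$$

The minimum is over bounded $\Psi$. It is attained at $\Psi^{(0)}$ because the functional is quadratic and non-negative. Cauchy's theorem applied to $\sigma-1$, as in Ref. [19], gives

$$
\int_{0^+}^\infty\big[{\rm Re}\,\sigma(\omega)-1\big]d\omega=-\frac\pi2n_s .\tag{13}
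$$

None of this uses (8). The conductivity at $k=0$ therefore shows no sign of the instability.

## III. Conductivity in normal phase

In this section $\chi=0$ and $J=\alpha_1\ge0$. Fluctuations of $\chi$ decouple at linear order and describe the superconducting transition, so we leave them out. The background [3] has $C=r^2$, $D=r^2f$, $dz=-dr/D$ and $\rho=\mu r_h$, with

$$
f=1-\frac{\alpha^2}{2r^2}-\frac{M}{r^3}+\frac{\rho^2}{4r^4},\qquad M=M_0(r_h,\rho)\equiv r_h^3-\frac{\alpha^2r_h}{2}+\frac{\rho^2}{4r_h}.\tag{14}
$$

The energy density is $2M$, the entropy density is $s=4\pi r_h^2$, and

$$
4\pi T=3r_h-\frac{2\alpha^2+\mu^2}{4r_h}.\tag{15}
$$

We shall also need the positive function

$$
\psi_0=r^4\partial_rf=sT+\alpha^2(r-r_h)+\rho^2\Big(\frac1{r_h}-\frac1r\Big).\tag{16}
$$

### A. Stability

Since $j$ is largest at the horizon, Eq. (8) requires $j_h\le1/2$. We now show that this condition is sufficient for all perturbations, including the longitudinal ones.

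Put $(x,y)$ on a torus of any size, with $X^I-\alpha x^I$ periodic, and take all integrals per unit coordinate area. Consider a perturbed solution to second order in its amplitude $\epsilon$. We keep the boundary sources fixed, and the energy and charge unchanged at first order.

Following Hollands and Wald [20], the canonical energy $\mathcal E$ is the $\epsilon^2$ coefficient of $2M-Ts-\mu\rho$. Here $T$ and $\mu$ take their background values, and $s$ is computed on the extremal (bifurcation) surface. By the first law,

$$
\epsilon^2\mathcal E=2\big[M-M_0(r_h,\rho)\big]+O(\epsilon^3).\tag{17}
$$

We bound this with a Hawking mass on surfaces of constant mean curvature. That method is due to Bray, and Ambrozio applied it to perturbations of Schwarzschild–AdS [21].

First we bound the matter energy. On a spatial slice let $E$ and $B$ be the electric and magnetic fields, $\dot X^I$ the normal derivatives, and $\theta^I=\nabla X^I\cdot E$. The matter Lagrangian is

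$$
L_m=\tfrac12\big(E^2-B^2+\dot X^2-|\nabla X|^2\big)+\frac J8\sum_I\Big[|\dot X^IE-\nabla X^I\times B|^2-(\theta^I)^2\Big].
$$

The displacement field $\mathcal D=\partial L_m/\partial E$ is divergence free, and the energy density is $\varepsilon=E\cdot\mathcal D+\dot X^I\partial L_m/\partial\dot X^I-L_m$. The quantities $B$, $\dot X^I$ and $\theta^I$ are $O(\epsilon)$. Expanding, we find

$$
2\varepsilon-\mathcal D^2-|\nabla X|^2=(1-2j)B_\perp^2+(1-j)B_\parallel^2+\Big(1+\frac{JE^2}{4}\Big)\dot X^2+\frac J4(1-j)\theta^2+O(\epsilon^3),\tag{18}
$$

where $B_\perp$ is the radial component. For $0\le j\le1/2$ every term is non-negative.

Next we choose the slice. A normal displacement of the static slice changes the trace of its extrinsic curvature $\mathcal K_{ij}$ through the operator

$$
-\nabla^2+\frac{\nabla^2\sqrt D}{\sqrt D}=-\nabla^2+3+\frac{\rho^2}{4r^4}.
$$

This is positive, hence invertible with Dirichlet conditions. We may thus take a slice through the extremal surface with ${\rm tr}\,\mathcal K=O(\epsilon^2)$. The required displacement is $O(r^{-3})$ and preserves the asymptotics. Through order $\epsilon^2$, the Hamiltonian constraint then reads $R^{(3)}+6=\varepsilon+\mathcal K_{ij}\mathcal K^{ij}$.

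On a torus of area $r^2$ homologous to the horizon, Gauss's law gives $\int\mathcal D^2\ge\rho^2/r^2$. Also $\int|\nabla X|^2\ge2\int dX^x\wedge dX^y=2\alpha^2$. With (18), it follows that

$$
\int\big(R^{(3)}+6\big)\ge\alpha^2+\frac{\rho^2}{2r^2}+O(\epsilon^3).\tag{19}
$$

Now we choose the tori. On a background torus, the linearized mean curvature operator has eigenvalues $(k^2+\psi_0/r)/r^2$, which are positive by (16). The tori can therefore be deformed, order by order in $\epsilon$, into leaves of constant mean curvature $H$. The innermost leaf is the extremal surface, where $H=0$.

Label the leaves by their area $r^2$. Let $\varphi$ be their normal speed and $\Sigma$ their trace-free second fundamental form. The standard variation formulas are

$$
2r=H\int\varphi,\qquad \partial_rH=-\nabla_\parallel^2\varphi-\tfrac12\Big(R^{(3)}-R^{(2)}+|\Sigma|^2+\tfrac32H^2\Big)\varphi .
$$

Divide the second by $\varphi$ and integrate, using $\int R^{(2)}=0$. For the mass function

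$$
\mathcal M(r)=r^3\Big(1-\frac{H^2}{4}\Big)-\frac{\alpha^2r}{2}+\frac{\rho^2}{4r}
$$

this gives

$$
\partial_r\mathcal M=\frac{\eta r^3}{4}\partial_r(H^2)+\int\Big(|\nabla_\parallel\ln\varphi|^2+\frac{|\Sigma|^2}{2}\Big)+\frac12\Big[\int(R^{(3)}+6)-\alpha^2-\frac{\rho^2}{2r^2}\Big],\tag{20}
$$

where $\eta=r^{-4}\int\varphi\int\varphi^{-1}-1$. By Cauchy–Schwarz $\eta\ge0$. Since $\eta=O(\epsilon^2)$, its coefficient can be replaced by the background value $\psi_0/r>0$. Hence $\partial_r\mathcal M\ge0$ through order $\epsilon^2$.

It remains to evaluate $\mathcal M$ at the two ends. At the horizon $\mathcal M=M_0(r_h,\rho)$. Near the boundary, the Fefferman–Graham tori have

$$
H=2-\frac{\alpha^2}{2r^2}-\frac{T_{tt}(x,y)}{2r^3}+O(r^{-4}),
$$

where the boundary energy density $T_{tt}$ has mean $2M$. Making $H$ constant takes a zero-mean normal displacement of proper size $O(1/r)$. This changes the mean of $H$ by $O(r^{-4})$ and the area radius by $O(1/r)$. Thus $\mathcal M(\infty)=M$, and (17) gives $\mathcal E\ge0$.

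Together with (8), we have shown that

$$
\boxed{\ \text{the normal state is stable}\iff j_h=\frac{\alpha_1\alpha^2}{4r_h^2}\le\frac12\iff s\ge2\pi\alpha_1\alpha^2 .\ }\tag{21}
$$

By (15), the unstable states are those with

$$
T<T_*=\frac{2(3\alpha_1-1)\alpha^2-\mu^2}{8\pi\alpha\sqrt{2\alpha_1}} .\tag{22}
$$

All normal states are therefore stable exactly when $\alpha_1\le1/3$. For $\alpha_1=2/3$ one finds $T_*\approx0.034\mu$ at $\alpha=\mu$ and $T_*\approx0.34\mu$ at $\alpha=5\mu$. The two corresponding AC curves of Ref. [13], computed at $T=0.015\mu$, belong to unstable states.

Our result disagrees with the statement in Sec. 2.3 of Ref. [10] that the infrared scaling dimensions are real for $0\le\alpha_1\le2/3$. The disagreement is easy to check at $\mu=0$, where the Maxwell equation alone gives

$$
[(1-j)a']'+\big[(1-j)\omega^2-(1-2j)fk^2\big]a=0 .
$$

At extremality $j_h=3\alpha_1/2$ and $f\simeq2/(\alpha z)^2$. The AdS$_2$ dimension is then $\frac12+\nu$ with

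$$
\nu^2=\frac14+\frac{4(1-3\alpha_1)}{2-3\alpha_1}\,\frac{k^2}{\alpha^2}.
$$

For $\alpha_1=1/2$ it is already complex at $k>\alpha/4$.

### B. DC conductivity

In the normal phase the static solution is the constant $\Psi^{(0)}=(1,\rho)$. Hence $n_s=0$, and (11) gives $\sigma_{DC}=1/\mathsf R_h$, where

$$
\mathsf R(r)=\frac{\alpha^2r^2}{W}+\frac{j}{1-j},\qquad W=\alpha^2r^2+\rho^2 .\tag{23}
$$

This is the DC formula of Ref. [8], written as a sum of two resistivities. Condition (21) says that the second one is at most 1. Every stable state thus obeys

$$
\boxed{\ \sigma_{DC}\ge\frac{\alpha^2+\mu^2}{2\alpha^2+\mu^2}\ge\frac12 .\ }\tag{24}
$$

The first inequality is saturated at $T=T_*$ and the second at $\mu=0$.

The diffusion bound is restored as well. At $\mu=0$ the charge diffusion constant is $D_c=\sigma_{DC}/r_h$, and the butterfly velocity is given by $v_B^2=\pi T/r_h$ [10]. So $2\pi TD_c/v_B^2=2(1-j_h)$, and at zero density stability is equivalent to $D_c\ge v_B^2/(2\pi T)$.

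### C. AC conductivity

Let $\psi=\Phi-\rho a$ and $b=\rho/W$. Since $N=W-\rho^2Y$, completing the square in (10) gives

$$
\Psi^TK\Psi=\frac{(a+b\psi)^2}{\mathsf R}+\frac{\psi^2}{W}.
$$

The combination $a+b\psi$ corresponds to the massless mode of Blake and Tong [22]. With $\mathcal I=(a'+b\psi')/\mathsf R$, Eq. (9) becomes

$$
\mathsf R\,\mathcal I'=-\omega^2(a+b\psi),\qquad \Big(\frac{\psi'}{W}\Big)'+\Big(\frac{\omega^2}{W}-\frac{D}{C^2}\Big)\psi=-b'\mathcal I .
$$

The function (16) satisfies $\psi_0'/W=-f$, and therefore $(\psi_0'/W)'=D\psi_0/C^2$. Setting $\psi=\psi_0\zeta/\omega$, $P=\psi_0^2/W$ and $\lambda=b'\psi_0$, we obtain the exact system

$$
(\mathsf R\,\mathcal I')'+\omega^2\mathsf R\,\mathcal I=-\omega\lambda\zeta,\qquad (P\zeta')'+\omega^2P\zeta=-\omega\lambda\,\mathcal I .\tag{25}
$$

The boundary condition is $\zeta(0)=0$, and $1/\sigma=\mathcal I'(0)/[i\omega\mathcal I(0)]$. The gauge-axion coupling enters only through $\mathsf R$.

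Write $(\mathcal I,\zeta)=e^{i\omega z}(m_1,m_2)$. Ingoing solutions obey

$$
\begin{aligned}
\mathsf R\,m_1'(z)&=\omega\int_z^\infty e^{2i\omega(\tilde z-z)}\big(i\mathsf R'm_1+\lambda m_2\big)d\tilde z,\\
P\,m_2'(z)&=\omega\int_z^\infty e^{2i\omega(\tilde z-z)}\big(iP'm_2+\lambda m_1\big)d\tilde z .
\end{aligned}\tag{26}
$$

With the normalization $m_{1h}=1$, flux conservation gives

$$
{\rm Re}\frac1\sigma=\frac{\mathsf R_h+P_h|m_{2h}|^2}{|m_1(0)|^2}.\tag{27}
$$

We now take $T\to0$ at fixed $\alpha$, $\mu$ and $\alpha_1$, with $j_h<1$ in the limit. We let $0<\omega\le\Lambda T$ for any fixed $\Lambda$. Use units $r_h=1$ and define

$$
v=1-1/r,\qquad \tau=v+T,\qquad \ell=\ln(1/T).
$$

Then $dz=-dv/f$. Eqs. (16) and (23) give, with constants independent of $T$,

$$
f\asymp v\tau,\quad P\asymp\tau^2,\quad \mathsf R\asymp1,\quad |\partial_vP|+|\lambda|/f\lesssim\tau,\quad |\partial_v\mathsf R|\lesssim1 .
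$$

In particular $\int_0^\infty v\,dz=\int_0^1z\,dv=O(\ell)$.

Let $\bar m(v)$ be the supremum of $|m_1|+|m_2|$ between the horizon and $v$. From (26),

$$
|\partial_vm_1|\lesssim\frac{\omega\bar m}{\tau},\qquad |\partial_vm_2|\lesssim\frac{\omega\bar m}{\tau^2}.\tag{28}
$$

Since $\int_0^1\omega\,dv/\tau^2\le\Lambda$, Gronwall's inequality bounds every ingoing solution by a constant times its horizon data.

We must check that the condition $m_2(0)=0$ keeps $m_{2h}$ bounded. Consider the solution with horizon data $(0,1)$. By (28) it has $m_1=O(\omega\ell)$, so the second equation in (26) decouples as $T\to0$. In the variable $v/T$ its kernel converges to the AdS$_2$ kernel, for which $P\propto\coth^2(2\pi Tz)$, and (28) supplies an integrable dominating bound. The limiting solution is

$$
m_2=\frac{2\pi T-i\omega\tanh(2\pi Tz)}{2\pi T-i\omega}.
$$

Its value at $z=0$ is bounded away from zero for $\omega\le\Lambda T$. A bounded multiple of this solution therefore suffices to impose $m_2(0)=0$.

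The physical solution thus has $\bar m=O(1)$. Integrating (28) from the horizon gives $m_1=1+O(\omega\ell)$, and integrating from the boundary gives $|m_2|\lesssim\omega/\tau$. It follows that $P_h|m_{2h}|^2=O(\omega^2)$ and $\int_z^\infty|\lambda m_2|\,d\tilde z\lesssim\omega v$. Inserting these estimates in the first equation of (26), we find $1/\sigma=\mathsf R_h+O(\omega\ell)$ and

$$
|m_1(0)|^2=1+2\omega\int_0^\infty\frac{dz}{\mathsf R(z)}\int_z^\infty\sin[2\omega(\tilde z-z)]\,\mathsf R'(\tilde z)\,d\tilde z+O(\omega^2\ell^2).
$$

Replacing $\mathsf R(z)$ by $\mathsf R_h$ costs at most a constant times $\omega^2\int v\,dz\int z\,dv=O(\omega^2\ell^2)$. We can then do the $z$ integral, and (27) becomes

$$
{\rm Re}\frac1\sigma=\mathsf R_h+\int_0^1(1-\cos2\omega z)\,\partial_v\mathsf R\,dv+O(\omega^2\ell^2).\tag{29}
$$

The integral is controlled by the near-horizon region. From (23), $\partial_v\mathsf R=-2\Delta+O(v)$, where

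$$
\Delta=\frac{j_h}{(1-j_h)^2}-\frac{\alpha^2\mu^2}{(\alpha^2+\mu^2)^2}.\tag{30}
$$

Also $f=4\pi Tv+f_2v^2+O(v^2\tau)$ with $f_2=(\alpha^2+\mu^2)/2$. Hence $z=z_0+O(\ell)$, where $z_0$ is defined by

$$
v=\frac{4\pi T}{f_2\,(e^{4\pi Tz_0}-1)} .
$$

We make three replacements in (29), using $|\cos x_1-\cos x_2|\le\frac12|x_1^2-x_2^2|$ and $z,z_0\lesssim1/v$. Dropping the $O(v)$ part of $\partial_v\mathsf R$ costs $O(\omega^2\ell)$. Replacing $z$ by $z_0$ costs $O(\omega^2\ell^2)$. Extending the range to $v=\infty$ costs $O(\omega^2)$. The remaining integral is

$$
\int_0^\infty(1-\cos2\omega z_0)\,dv=\frac{8\pi T\omega}{f_2}\int_0^\infty\frac{\sin2\omega z_0\,dz_0}{e^{4\pi Tz_0}-1}=\frac{\pi}{f_2}\Big(\omega\coth\frac{\omega}{2T}-2T\Big).\tag{31}
$$

Since ${\rm Im}(1/\sigma)=O(\omega\ell)$, we may invert the real part within the same error. Restoring $r_h$, we arrive at

$$
\boxed{\ {\rm Re}\,\sigma(\omega)=\sigma_{DC}+\frac{4\pi r_h\,\sigma_{DC}^2\,\Delta}{\alpha^2+\mu^2}\Big(\omega\coth\frac{\omega}{2T}-2T\Big)+O\Big(\frac{\omega^2}{r_h^2}\ln^2\frac{r_h}{T}\Big).\ }\tag{32}
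$$

The bracket is of order $\omega^2/T$ throughout $0<\omega\le\Lambda T$. If $\Delta$ has a nonzero limit as $T\to0$, the second term therefore dominates the error uniformly. The point $\omega=0$ is then a local maximum (a peak) for $\Delta<0$ and a local minimum (a dip) for $\Delta>0$.

Physically, the two resistivities in (23) compete. The first falls towards the horizon and the second rises. A dip appears when their sum is rising at the horizon.

As $T\to0$ we have $j_h\to3\alpha_1\hat\alpha^2/(1+2\hat\alpha^2)$, where $\hat\alpha=\alpha/\mu$. Solving $\Delta=0$, we find that the dip occurs above the coupling

$$
\alpha_1^{c}=\frac{4(1+2\hat\alpha^2)}{3\big(1+\hat\alpha^2+\sqrt{1+6\hat\alpha^2+\hat\alpha^4}\big)^2}.\tag{33}
$$

This has the following consequences.

- The square root exceeds $1+\hat\alpha^2$, so $\alpha_1^c<1/3$ for every $\hat\alpha>0$. At any strength of dissipation there are stable states with a dip, provided $T$ is low enough.
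- A dip forces a peak at intermediate frequency. The function ${\rm Re}\,\sigma$ rises above $\sigma_{DC}$ near $\omega=0$ and tends to 1 at infinity. By (13) with $n_s=0$, it also exceeds 1 somewhere. Its global maximum therefore lies at a finite, nonzero frequency.
- For $\hat\alpha=0.5$, $1$ and $5$, Eq. (33) gives $\alpha_1^c\approx0.246$, $0.172$ and $0.023$. This agrees with the trend reported in Ref. [13], although the temperature used there need not be in the asymptotic regime.

## IV. Superconducting phase

### A. Condensation

The condensed background does not depend on $J$, but its stability does. Evaluating (8) at the horizon, where $s=4\pi C_h$, gives the necessary condition

$$
\alpha_1+\frac{\alpha_2\chi_h^2}{2}\le\frac{Z(\chi_h)\,s}{2\pi\alpha^2}.\tag{34}
$$

This bounds $\alpha_2$ from above on each background.

It also restricts the ground state. For $Z=1$, $\alpha_1>0$ and $\alpha_2\ge0$, every stable superconducting state has $s\ge2\pi\alpha_1\alpha^2$. A condensed branch whose entropy vanishes as $T\to0$ must therefore become unstable at a positive temperature, however small $\alpha_1$ is.

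### B. Superconducting conductivity

Eq. (11) is the two-fluid form of the conductivity, with superfluid stiffness $n_s$ and normal component $\sigma_n$. The functional (12) can vanish only if $a\equiv1$ and $q\chi\equiv0$. Hence $n_s>0$ in the condensed phase.

We now vary $\alpha_1$ or $\alpha_2$ at fixed $T$, $\mu$ and $\alpha$. The background and $U$ do not change, and $K$ changes only through $j$. Using $\partial_jN=Q^2$ and (5),

$$
\partial_j\big(\Psi'^TK\Psi'\big)=-\Big[a'+\frac{Q(\Phi'-jQa')}{N}\Big]^2=-(a'-Qw_t)^2 .
$$

Because (12) is stationary at $\Psi^{(0)}$, it follows that

$$
\boxed{\ \frac{\partial n_s}{\partial\alpha_1}=-\frac{\alpha^2}{4}\int_0^\infty\frac{(a'-Qw_t)^2}{C}dz,\qquad \frac{\partial n_s}{\partial\alpha_2}=-\frac{\alpha^2}{8}\int_0^\infty\frac{\chi^2(a'-Qw_t)^2}{C}dz ,\ }\tag{35}
$$

evaluated on the static solution. At the boundary $a'-Qw_t=-n_s\ne0$, so both derivatives are strictly negative. This holds on every ghost-free condensed background and for either sign of the couplings. By (13), the weight lost by the superfluid reappears at nonzero frequency.

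A smaller stiffness is compatible with the deeper gap found in Ref. [13]. We can see this explicitly in the probe limit, where $Q$ and $\rho$ drop out of (9). Then

$$
(Ya')'=Dq^2\chi^2a,\qquad \sigma_n=Y_ha_h^2 .
$$

The regular solution $a$ is positive and decreasing. The solution $\tilde a$ with $\tilde a(0)=0$ and $\tilde a'(0)=1$ is increasing, and $Y(a\tilde a'-a'\tilde a)=1$. Vary the equation for $a$, multiply by $\tilde a$ and integrate. For an increase $\delta j$ this gives

$$
\delta\ln\sigma_n=-\frac{\delta j_h}{Y_h}+2\int_0^\infty\delta j\,a'\tilde a'\,dz<0 .\tag{36}
$$

In this limit the coupling lowers the normal and superfluid responses together. The deeper gap is therefore not a sign that normal fluid has been converted into superfluid.

## V. Conclusion

In this paper we have determined when the normal state of the gauge-axion model is linearly stable, for $\alpha_1\ge0$. For $s\ge2\pi\alpha_1\alpha^2$ the canonical energy is non-negative in all channels. Otherwise transverse perturbations grow exponentially. The states with arbitrarily small conductivity are all unstable, and the stable ones obey the sharp bound $\sigma_{DC}\ge1/2$.

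For the AC conductivity we obtained the low-temperature formula (32) and the threshold (33). Together with the sum rule, they trace both the dip and the intermediate-frequency peak to the slope of the radial resistivity (23) at the horizon. In the superconducting phase, stability imposes the bound (34), and both couplings strictly reduce the superfluid stiffness.

Several questions remain open. We have not analyzed longitudinal perturbations of the condensed phase, which could strengthen (34). We have not computed the position of the intermediate-frequency peak, or explained the small low-frequency peak that Ref. [13] finds at large $|\alpha_2|$. Finally, the bound (24) relies on ${\rm Tr}[XF^2]$ weighting $F_{xy}$ twice as strongly as $F_{tx}$, so it does not extend to the coupling ${\rm Tr}[X]F^2$.
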